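\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\Real}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Korenblum's constant as a function of the exponent]
{Dual measures and Korenblum's constant as a function of the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30H20; Secondary 30C80}
\keywords{Bergman space, Korenblum's maximum principle, dependence on
the exponent, dual measure, Schwarz--Pick lemma}

\begin{document}

\begin{abstract}
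We prove that Korenblum's constant $c_p$ for the Bergman space $A^p(\D)$
is a continuous function of $p\in[1,\infty)$, which answers a question
recorded by Efraimidis, Llinares and Vukoti\'c.  We also find the exact
order at which it approaches~$1$: for every $p\geq1$,
\[
    1-\frac{7}{\sqrt p}\leq c_p\leq 1-\frac{1}{4\sqrt p}.
\]
The proofs resemble the duality scheme used by Wikstr\"om for $p=2$, in
which an inequality on individual circles is integrated against a
suitable probability measure.  For large $p$ this requires a new circle
estimate, where the number of poles of the quotient of the two functions
takes over the role of the Taylor degree.
\end{abstract}

\maketitle

\section{Introduction}

For $p>0$, the Bergman space $A^p(\D)$ is the set of holomorphic
functions on the unit disk for which
\[
    \norm{f}_p^p=\int_\D\abs{f}^p\,dA,\qquad dA=\pi^{-1}\,dx\,dy,
\]
is finite.  Given $0<c<1$, we say that a pair $(f,g)$ of holomorphic
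functions on $\D$ is \emph{$c$-dominated} if
\[
    \abs{f(z)}\leq\abs{g(z)}\qquad\text{whenever $c<\abs z<1$}.
\]
The radius $c$ is \emph{$p$-admissible} if $\norm f_p\leq\norm g_p$ for
every $c$-dominated pair in $A^p(\D)$.  Korenblum's constant $c_p$ is the
supremum of these radii, and every radius below it is $p$-admissible.

Korenblum \cite{Korenblum1991} conjectured that $c_2>0$.  Hayman
\cite{Hayman1999} proved this, and Hinkkanen \cite{Hinkkanen1999}
extended the result to all $p\geq1$.  For $p<1$ no radius is admissible,
by a theorem of Bo\v zin and Karapetrovi\'c \cite{BK2018}.  Most
quantitative work has concerned $p=2$.  Following Schuster
\cite{Schuster2006} and Wang \cite{Wang2011,Wang2025}, Wikstr\"om obtained
$c_2\geq0.4263$ by moment duality \cite{Wikstrom2026a}, and later
$c_2\geq0.52755$ \cite{Wikstrom2026b}.

Less is known about the function $p\mapsto c_p$.  Wang \cite{Wang2008}
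showed that $c_p\to1$ as $p\to\infty$, answering a question of Hinkkanen.
The pair $f\equiv c$, $g(z)=z$ gives the familiar bound
\begin{equation}\label{eq:trivial}
    c_p\leq\Bigl(\frac{2}{p+2}\Bigr)^{1/p},
\end{equation}
see for instance \cite{WeeLe2020}, so that $1-c_p$ is at least of order
$p^{-1}\log p$.  Efraimidis, Llinares and Vukoti\'c
\cite[Section~2.2]{ELV} record as open the questions whether $c_p$ is
continuous in $p$ and whether it is increasing.

We settle the first of these questions, including at the endpoint $p=1$.

\begin{theorem}\label{thm:continuity}
The function $p\mapsto c_p$ is continuous on $[1,\infty)$.  More
precisely, for each $p_0>1$ there is a constant $C$ such that
\[
    \abs{c_p-c_q}\leq C\Bigl(\abs{p-q}\log\frac1{\abs{p-q}}\Bigr)^{1/2}
\]
whenever $p,q\in[1,p_0]$ and $0<\abs{p-q}\leq1/2$.
\end{theorem}

We also determine the rate in Wang's theorem.  It turns out that
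\eqref{eq:trivial} does not have the right order.

\begin{theorem}\label{thm:rate}
For every $p\geq1$,
\[
    \frac1{4\sqrt p}\leq1-c_p\leq\frac7{\sqrt p}.
\]
Moreover, $\liminf_{p\to\infty}\sqrt p\,(1-c_p)\geq\sqrt2$.
\end{theorem}

In particular, $c_q>c_p$ whenever $q>784p$.  We do not settle whether
$c_p$ is increasing on all of $[1,\infty)$.

Our argument resembles the scheme of \cite{Wikstrom2026a}.  There the
difference of the squared Taylor coefficients is split into its positive
and negative parts, and the two parts are compared on each circle.  The
comparison is then integrated against a probability measure, which has to
satisfy moment conditions indexed by the degree.  Parseval's formula is
not available for $p\neq2$, so we split the function $\abs g^p-\abs f^p$
itself.  If $X(r)$ and $Y(r)$ denote the circular means of its negative
and positive parts, we prove that
\[
    X(r)\leq\beta(r,\rho)^m\,Y(\rho),
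    \qquad r<c,\quad \tfrac12(1+c)\leq\rho<1,
\]
where $m$ is the number of poles of $f/g$ and $\beta$ is explicit.  Each
pole costs a fixed power of $(1-r)/(1-\rho)$ and gains a factor that is
exponentially small in $p(\rho-c)(\rho-r)$.  The gain prevails once
$p(1-c)^2$ exceeds an absolute constant.  The conditions on the dual
measure now involve the moments of $\beta$, one for each $m$; they are
stated in Lemma~\ref{lem:moments}.

For Theorem~\ref{thm:continuity}, the inequality to be integrated comes
from Korenblum's principle itself, applied with a neighbouring exponent on
a slightly smaller disk.  The error is absorbed by a measure on a terminal
interval of radii.

Some ingredients have earlier sources.  The majorant
$p\abs f^{p-1}\abs{f-\lambda g}$ and the averaging over outer radii appear
in \cite{Hinkkanen1999,Schuster2006}, and the use of the invariant
distance between values of $f/g$ follows \cite{Schuster2006}.  The
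factorization in the proof of Lemma~\ref{lem:two-point} is an elementary
case of the factorization of generalized Nevanlinna functions
\cite{DLLS2000}.  We prove what we need of it.

\subsection*{Tools}
The arguments and the text were produced by an AI model.  No proof relies
on software, and the few numerical inequalities can be checked by hand.

\section{A circle estimate that counts poles}\label{sec:circle}

Let $p\geq1$, and let $(f,g)$ be $c$-dominated.  We may assume that
$g\not\equiv0$.  The meromorphic function $\omega=f/g$ is bounded by $1$
in the annulus $c<\abs z<1$, so it has finitely many poles, all in
$\abs z<c$.  Let $m$ be their number, counted with multiplicity.  If
$m=0$, then $\abs f\leq\abs g$ throughout $\D$ by the maximum principle.
\emph{From now on we assume that $m\geq1$.}  Then $\omega$ is not
constant, and $\abs\omega<1$ in the annulus.

Put $u=\abs g^p-\abs f^p$ and $u_\pm=\max\{\pm u,0\}$, and define
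\[
    X(r)=\frac1{2\pi}\int_0^{2\pi}u_-(re^{i\theta})\,d\theta,
    \qquad
    Y(r)=\frac1{2\pi}\int_0^{2\pi}u_+(re^{i\theta})\,d\theta.
\]

For $a,b\in\D$, the quantity
\[
    T(a,b)=\frac{\abs{1-\bar ab}+\abs{a-b}}{\abs{1-\bar ab}-\abs{a-b}}
    =\frac{(\abs{1-\bar ab}+\abs{a-b})^2}{(1-\abs a^2)(1-\abs b^2)}
\]
is the exponential of the hyperbolic distance.  Since
$\abs{1-\bar ab}\leq1-\abs a^2+\abs a\abs{a-b}$, the first expression gives
\begin{equation}\label{eq:T-basic}
    \abs{a-b}\leq(T(a,b)-1)(1-\abs a),
    \qquad
    1-\abs b\leq T(a,b)(1-\abs a),
\end{equation}
and the second gives
\begin{equation}\label{eq:T-circle}
    T(a,b)\leq\Bigl(1+\frac{\abs{a-b}}{1-\rho}\Bigr)^2
    \qquad\text{if $\abs a=\abs b=\rho$}.
\end{equation}

For a general holomorphic map of a thin annulus into $\D$, the quantity
$T$ between two values can grow exponentially along a circle.  The next
lemma shows that the growth is polynomial when the number of poles is
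fixed.

\begin{lemma}\label{lem:two-point}
If $\frac12(1+c)\leq\rho<1$ and $\abs\zeta=\abs{\zeta_0}=\rho$, then
\[
    T\bigl(\omega(\zeta),\omega(\zeta_0)\bigr)
    \leq\Bigl(1+\frac{\abs{\zeta-\zeta_0}}{1-\rho}\Bigr)^{4m+2}.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $T$.  Choose a M\"obius map $M$ of $\D$ onto
the right half-plane with $M(\omega(\zeta_0))=1$ and $M(\omega(\zeta))=T$,
and put $\phi=M\circ\omega$.  If $\abs\eta=1$, then $\omega-\eta$ has no
zeros in the annulus and has winding number zero on $\abs z=\rho$.  By the
argument principle it has exactly $m$ zeros in $\D$.  Thus $\phi$ has $m$
zeros $a_j$ and $m$ poles $b_j$, all in $\abs z\leq c$.  Let
\[
    Q(z)=\prod_{j=1}^m
    \frac{(z-a_j)(1-\bar a_jz)}{(z-b_j)(1-\bar b_jz)},
    \qquad \phi_0=\frac\phi Q.
\]
Then $\phi_0$ is holomorphic and zero-free in $\D$.  On the unit circle
$Q$ is positive, and in the annulus $\abs{\arg\phi}<\pi/2$.  Hence a
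harmonic branch of $\arg\phi_0$ satisfies
$\limsup_{\abs z\to1}\abs{\arg\phi_0(z)}\leq\pi/2$, and the maximum
principle gives $\Real\phi_0\geq0$ in $\D$.

The hyperbolic density $1/\Real w$ of the right half-plane is at least
$1/\abs w$.  The Schwarz--Pick lemma therefore yields
$\abs{\phi_0(\zeta)}\leq T(\zeta,\zeta_0)\abs{\phi_0(\zeta_0)}$, which is
also true if $\phi_0$ is constant.

Each of the $4m$ linear factors in $Q$ is either constant or has its zero
at distance at least $1-\rho$ from the circle $\abs z=\rho$.  Its moduli at
$\zeta$ and $\zeta_0$ thus differ by a factor of at most
$1+\abs{\zeta-\zeta_0}/(1-\rho)$.  Since
$T=\abs{\phi(\zeta)/\phi(\zeta_0)}$, the lemma follows from
\eqref{eq:T-circle}.
\end{proof}

Define
\begin{equation}\label{eq:beta}
    \beta(r,\rho)=16\Bigl(\frac{1-r}{1-\rho}\Bigr)^6
    \exp\Bigl(-\frac{p-1}2(\rho-c)(\rho-r)\Bigr).
\end{equation}

\begin{proposition}\label{prop:circle}
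For $0\leq r<c$ and $\frac12(1+c)\leq\rho<1$,
\[
    X(r)\leq\beta(r,\rho)^m\,Y(\rho).
\]
\end{proposition}

\begin{proof}
Fix $z=re^{i\theta}$, and write $P_z[\,\cdot\,]$ for the Poisson integral
at $z$ of a function on the circle $\abs\zeta=\rho$.

\emph{The gain from the poles.}  Let $z_1,\dots,z_m$ be the poles of
$\omega$.  For $s\in\{c,\rho\}$ put
\[
    B_s(z)=\prod_{j=1}^m\frac{s(z-z_j)}{s^2-\bar z_jz},
\]
so that $\abs{B_s}=1$ on the circle of radius $s$.  The maximum principle
for $\omega B_c$ gives $\abs{f(z)}\leq\abs{(g/B_c)(z)}$.

The map $\xi\mapsto(c^2-\xi)/(\rho^2-\xi)$ sends the disk
$\abs\xi\leq cr$ onto a disk symmetric about the real axis.  Its real
diameter has the positive endpoints $(c^2\pm cr)/(\rho^2\pm cr)$.  Hence
each of the $m$ factors of $B_\rho/B_c$ has modulus at $z$ at most
\[
    \frac{\rho(c+r)}{\rho^2+cr}=1-\frac{(\rho-c)(\rho-r)}{\rho^2+cr}
    \leq\kappa:=e^{-(\rho-c)(\rho-r)/2}.
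\]
Since $g/B_\rho$ is holomorphic and has modulus $\abs g$ on
$\abs\zeta=\rho$, we obtain
\begin{equation}\label{eq:gain}
    \abs{f(z)}\leq\kappa^m\exp P_z[\log\abs g].
\end{equation}

\emph{A pointwise bound.}  Put $\zeta_0=\rho e^{i\theta}$ and
$\lambda=\omega(\zeta_0)$.  On the circle $\abs\zeta=\rho$, let
$V=1-\abs\omega$ and $T=T(\omega(\zeta),\lambda)$.  There we have
\begin{equation}\label{eq:u-lower}
    u\geq\abs g^p(1-e^{-pV})\geq\tfrac12\abs g^p\min\{1,pV\}.
\end{equation}
We claim that
\begin{equation}\label{eq:pointwise}
    u_-(z)\leq\kappa^{m(p-1)}\exp P_z[\log(2Tu)].
\end{equation}

Suppose first that $pV(\zeta_0)\geq1$.  By \eqref{eq:T-basic},
$T\min\{1,pV\}\geq1$, so \eqref{eq:u-lower} gives $\abs g^p\leq2Tu$ on the
circle.  Now \eqref{eq:pointwise} follows from $u_-\leq\abs f^p$,
\eqref{eq:gain} and $\kappa\leq1$.

Suppose instead that $pV(\zeta_0)<1$.  Using \eqref{eq:T-basic} in both
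orders, we get
\[
    p\abs{\omega-\lambda}\leq T\min\{pV(\zeta_0),pV\}\leq T\min\{1,pV\}.
\]
Thus $p\abs g^{p-1}\abs{f-\lambda g}\leq2Tu$ on the circle.  Since
$p\geq1$ and $\abs\lambda<1$, we also have
\[
    u_-(z)\leq p\abs{f(z)}^{p-1}\abs{f(z)-\lambda g(z)}.
\]
Applying \eqref{eq:gain} to the first modulus and the subharmonicity of
$\log\abs{f-\lambda g}$ to the second proves \eqref{eq:pointwise}.

\emph{The cost of the poles.}  For $\abs\zeta=\rho$ we have
$\abs{\zeta-e^{i\theta}}^2=(1-\rho)^2+\abs{\zeta-\zeta_0}^2/\rho$, and so
\[
    1+\frac{\abs{\zeta-\zeta_0}}{1-\rho}
    \leq\sqrt2\,\frac{\abs{\zeta-e^{i\theta}}}{1-\rho}.
\]
The logarithm of the right-hand side is harmonic in $\zeta\in\D$.  By
Lemma~\ref{lem:two-point},
\[
    2\exp P_z[\log T]\leq2\Bigl(\sqrt2\,\frac{1-r}{1-\rho}\Bigr)^{4m+2}
    \leq16^m\Bigl(\frac{1-r}{1-\rho}\Bigr)^{6m}.
\]
Jensen's inequality gives $\exp P_z[\log u]\leq P_z[u]$.  Therefore
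\eqref{eq:pointwise} implies $u_-(z)\leq\beta(r,\rho)^mP_z[u]$.  It remains
to average over $\theta$.
\end{proof}

\section{Two dual measure lemmas}

The first lemma resembles the integration step of
\cite[Lemma~3.1]{Wikstrom2026a}, but makes no reference to
Taylor coefficients.  The measure must have full mass before it is
weighted, and must lie below area measure afterwards.

\begin{lemma}\label{lem:dual}
Let $(f,g)$ be a $c$-dominated pair in $A^p(\D)$, and let $c\leq R<1$.
Suppose that a probability measure $\mu$ and a Borel function
$\Lambda\geq0$ on $(R,1)$ satisfy
\begin{align}
    \int_{\abs z<R}\bigl(\abs f^p-\abs g^p\bigr)\,dA
    &\leq\Lambda(\rho)Y(\rho)
    \qquad\text{for $\mu$-almost every $\rho$},\label{eq:dual-a}\\
    \Lambda(\rho)\,d\mu(\rho)&\leq2\rho\,d\rho.\label{eq:dual-b}
\end{align}
Then $\norm f_p\leq\norm g_p$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:dual-a} against $\mu$ and using \eqref{eq:dual-b},
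we find
\[
    -\int_{\abs z<R}u\,dA\leq\int\Lambda Y\,d\mu
    \leq\int_R^1Y(\rho)\,2\rho\,d\rho=\int_{R<\abs z<1}u\,dA,
\]
because $u\geq0$ for $\abs z>R$.  Hence $\int_\D u\,dA\geq0$.
\end{proof}

Combined with the circle estimate, this gives a criterion that no longer
involves $f$ and $g$.  Consider the moments
\[
    \Lambda_m(\rho)=\int_0^c\beta(r,\rho)^m\,2r\,dr,
    \qquad m=1,2,\dots.
\]

\begin{lemma}\label{lem:moments}
Let $p\geq1$ and $0<c<1$.  If some probability measure $\mu$ on
$[\frac12(1+c),1)$ satisfies
\begin{equation}\label{eq:moment-conditions}
    \Lambda_m(\rho)\,d\mu(\rho)\leq2\rho\,d\rho,
    \qquad m=1,2,\dots,
\end{equation}
then $c$ is $p$-admissible.
\end{lemma}

\begin{proof}
Take a $c$-dominated pair whose quotient has $m\geq1$ poles.  By
Proposition~\ref{prop:circle},
\[
    -\int_{\abs z<c}u\,dA\leq\int_0^cX(r)\,2r\,dr\leq\Lambda_m(\rho)Y(\rho)
\]
for $\frac12(1+c)\leq\rho<1$.  Apply Lemma~\ref{lem:dual} with $R=c$ and
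$\Lambda=\Lambda_m$.
\end{proof}

\section{An explicit measure for large exponents}

We now prove that $c_p\geq1-7/\sqrt p$.  There is nothing to show unless
$p>49$.  In that case put
\[
    \varepsilon=\frac7{\sqrt p},\qquad c=1-\varepsilon,\qquad
    d\mu(\rho)=\frac{10}\varepsilon\,
    \boldsymbol1_{[c+0.7\varepsilon,\;c+0.8\varepsilon]}(\rho)\,d\rho.
\]
Then $\mu$ is a probability measure on $[\frac12(1+c),1)$.

Write $\rho=c+y\varepsilon$ and $r=c-x\varepsilon$, where
$0.7\leq y\leq0.8$ and $x>0$.  Since
$(p-1)\varepsilon^2=49-\varepsilon^2\geq48$, formula \eqref{eq:beta} gives
\[
    \beta(r,\rho)\leq\frac{16e^{-24y^2}}{(1-y)^6}\cdot(1+x)^6e^{-24xy}.
\]
The first factor decreases on $[0.7,0.8]$, because $6/(1-y)\leq30<48y$
there.  At $y=0.7$ it is less than $1/5$, since $16/0.3^6<22000$ and
$e^{11.76}>110000$.  The second factor is at most
$e^{6x-16.8x}\leq e^{-10x}$.  Consequently, on the support of $\mu$,
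\[
    \Lambda_m(\rho)\leq2c\varepsilon\int_0^\infty5^{-m}e^{-10mx}\,dx
    =\frac{2c\varepsilon}{10\,m\,5^m}.
\]
Multiplying by the density $10/\varepsilon$ gives a number smaller than
$2\rho$.  Thus \eqref{eq:moment-conditions} holds for every $m$, and $c$ is
$p$-admissible by Lemma~\ref{lem:moments}.

\section{Passing from one exponent to another}\label{sec:continuity}

This section proves Theorem~\ref{thm:continuity}.  Let $p,q\in[1,p_0]$.
The letters $C,C_1$ denote positive constants that depend only on $p_0$,
and $C$ may change from line to line.  By \eqref{eq:trivial}, there is
$c_*<1$ such that $c_s\leq c_*$ for $1\leq s\leq p_0$.  Put
$\rho_1=\frac12(1+c_*)$, and fix
\[
    0<c<c_p,\qquad 0<\eta\leq\tfrac14(1-\rho_1).
\]
We will show that $(1-2\eta)c$ is $q$-admissible when $\abs{p-q}$ is small
enough in terms of $\eta$.

Let $(f,g)$ be a $(1-2\eta)c$-dominated pair in $A^q(\D)$, with $m\geq1$.
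In this section $u$ and $Y$ are formed with the exponent $q$.  After
multiplying $f$ by a unimodular constant, we may write
$\omega(\rho_1)=1-\delta$ with $0<\delta\leq1$.

In the annulus $c_*<\abs z<1$, the hyperbolic distance from $\rho_1$ to a
point $z$ with $\abs z\geq\rho_1$ is at most $C+\log(1/(1-\abs z))$.  To see
this, follow the circle of radius $\rho_1$ to the point $\rho_1z/\abs z$,
and then move radially inside the disk of radius $1-\rho_1$ about that
point.  The Schwarz--Pick lemma and \eqref{eq:T-basic} now give
\begin{equation}\label{eq:harnack}
    \frac{\delta(1-\abs z)}C\leq1-\abs{\omega(z)}
    \leq\abs{1-\omega(z)}\leq\frac{C\delta}{1-\abs z},
    \qquad\rho_1\leq\abs z<1.
\end{equation}

\subsection{The transferred inequality}

Choose $R\in[1-2\eta,1-\eta]$ so that $g$ has no zeros on $\abs z=R$.  Note
that $R\geq\frac12(1+\rho_1)$.  Let $B$ be the finite Blaschke product of
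the disk $\abs z<R$ formed with all the zeros $\alpha_j$ of $g$ in that
disk, and write
\[
    g=BH,\qquad f=FH.
\]
The functions $F$ and $H$ are holomorphic near $\abs z\leq R$, and $H$ has
no zeros there.  By the maximum principle, $\abs F\leq1$ on this disk.

The pair $(FH^{q/p},BH^{q/p})$, composed with $z\mapsto Rz$, is bounded and
$c$-dominated.  Since $c$ is $p$-admissible,
\begin{equation}\label{eq:transfer}
    \int_{\abs z<R}\bigl(\abs B^p-\abs F^p\bigr)\abs H^q\,dA\geq0.
\end{equation}

For $0\leq a\leq1$ and $0<b\leq1$ we have
\[
    \frac\partial{\partial s}(b^s-a^s)=\int_a^bx^{s-1}(1+s\log x)\,dx.
\]
The average of $\abs{\log x}$ over the interval between $a$ and $b$ is at
most $\log(e/b)$.  It follows that
\[
    \abs{(b^q-a^q)-(b^p-a^p)}\leq2p_0\abs{p-q}\,\abs{a-b}\log\frac eb.
\]
Taking $a=\abs F$ and $b=\abs B$, and using \eqref{eq:transfer}, we obtain
\begin{equation}\label{eq:error}
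    \int_{\abs z<R}\bigl(\abs f^q-\abs g^q\bigr)\,dA
    \leq2p_0\abs{p-q}\int_{\abs z<R}
    \abs{F-B}\log\frac e{\abs B}\,\abs H^q\,dA.
\end{equation}

\subsection{The error term}

Let $N$ be the mean of $\abs g^q=\abs H^q$ on the circle $\abs z=R$.  By
subharmonicity, the mean of $\abs H^q$ on every smaller circle is at most
$N$, and $\abs H^q\leq CN$ for $\abs z\leq\rho_1$.

For $\rho_1\leq\abs z<R$ we use $\abs{F-B}=\abs B\abs{1-\omega}$, the bound
$x\log(e/x)\leq1$ on $(0,1]$, and \eqref{eq:harnack}.  This region
contributes at most
\[
    C\delta N\int_{\rho_1}^R\frac{dr}{1-r}\leq C\delta N\log\frac1\eta
\]
to the last integral in \eqref{eq:error}.

For the region $\abs z<\rho_1$, put $S=\sum_j(1-\abs{\alpha_j/R}^2)$.  The
inequality
\[
    1-\abs[\Big]{\frac{w-\alpha}{1-\bar\alpha w}}^2
    \geq\tfrac14(1-\abs\alpha^2)(1-\abs w^2),\qquad \alpha,w\in\D,
\]
shows that $\abs B\leq e^{-S/C}$ on $\abs z=\rho_1$.  By
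\eqref{eq:harnack} and the maximum principle,
$\abs{F-B}\leq C\delta e^{-S/C}$ for $\abs z\leq\rho_1$.  On the other hand,
Jensen's formula gives
\[
    \int_{\abs z<R}\log\frac1{\abs B}\,dA=\frac{R^2S}2.
\]
So this region contributes at most
$C\delta N(1+S)e^{-S/C}\leq C\delta N$, however many zeros $g$ has.
Altogether,
\begin{equation}\label{eq:inner}
    \int_{\abs z<R}\bigl(\abs f^q-\abs g^q\bigr)\,dA
    \leq C\abs{p-q}\,\delta N\log\frac1\eta.
\end{equation}

\subsection{The measure on the terminal interval}

In the annulus we have $u\geq(1-\abs\omega)\abs g^q$, and the circular means
of $\abs g^q$ increase with the radius.  Thus \eqref{eq:harnack} implies
\begin{equation}\label{eq:outer}
    Y(\rho)\geq\frac{\delta N(1-\rho)}C,\qquad R<\rho<1.
\end{equation}
By \eqref{eq:inner} and \eqref{eq:outer}, condition \eqref{eq:dual-a} holds
for the exponent $q$ with
\[
    \Lambda(\rho)=\frac{C_1\abs{p-q}\log(1/\eta)}{1-\rho}.
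\]
We take $d\mu=2(1-R)^{-2}(1-\rho)\,d\rho$ on $(R,1)$.  Since $1-R\geq\eta$
and $R\geq1/2$, condition \eqref{eq:dual-b} holds as soon as
\begin{equation}\label{eq:eta}
    2C_1\abs{p-q}\log\frac1\eta\leq\eta^2.
\end{equation}
In that case Lemma~\ref{lem:dual} shows that $(1-2\eta)c$ is
$q$-admissible.  Letting $c\uparrow c_p$, we get $c_q\geq c_p-2\eta$.

For sufficiently small $d=\abs{p-q}>0$, the number
$\eta=(2C_1d\log(1/d))^{1/2}$ lies between $d$ and $\frac14(1-\rho_1)$, and
hence satisfies \eqref{eq:eta}.  The roles of $p$ and $q$ can be
interchanged, and the remaining values of $d\leq1/2$ are covered by
enlarging the constant.  This proves Theorem~\ref{thm:continuity}.

\section{Test functions for the upper bound}

It remains to prove the lower bounds for $1-c_p$ in
Theorem~\ref{thm:rate}.  The examples have a single pole close to $-c$,
and for large $p$ their mass is concentrated on the opposite side of the
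disk.

\subsection{A necessary condition}

Let $c$ be $p$-admissible, let $h$ be bounded and holomorphic in $\D$, and
let $0<a<1$.  The identity
\[
    \abs{z+ac}^2-\abs{az+c}^2=(1-a^2)(\abs z^2-c^2)
\]
shows that the pair $f=(az+c)h$, $g=(z+ac)h$ is $c$-dominated.  Since
$g-f=(1-a)(z-c)h$, the quotients $(\abs g^p-\abs f^p)/(1-a)$ are uniformly
bounded.  Letting $a\uparrow1$, we conclude that
\begin{equation}\label{eq:linearized}
    \int_\D(\abs z^2-c^2)\abs{z+c}^{p-2}\abs h^p\,dA\geq0.
\end{equation}

Substitute $z=(w-c)/(1-cw)$ and put $\tau=2c/(1+c^2)$.  Then
\[
    z+c=\frac{(1-c^2)w}{1-cw},\qquad
    \abs z^2-c^2=\frac{(1-c^4)(\abs w^2-\tau\Real w)}{\abs{1-cw}^2},
\]
and the Jacobian is $(1-c^2)^2\abs{1-cw}^{-4}$.  For $0<s<1$, the choice
$h=(1-cw)^{1+4/p}(1-sw)^{-4/p}$ turns \eqref{eq:linearized} into
\[
    \int_\D(\abs w^2-\tau\Real w)\abs w^{p-2}\abs{1-sw}^{-4}\,dA(w)\geq0.
\]
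Expand $(1-sw)^{-2}=\sum_{j\geq0}(j+1)s^jw^j$.  On the circle $\abs w^2=t$,
the means of $\abs{1-sw}^{-4}$ and $\Real w\,\abs{1-sw}^{-4}$ are
$(1+s^2t)(1-s^2t)^{-3}$ and $2st(1-s^2t)^{-3}$, respectively.  Hence
\begin{equation}\label{eq:necessary}
    \int_0^1\frac{t^{p/2}\,(1+s^2t-2\tau s)}{(1-s^2t)^3}\,dt\geq0.
\end{equation}

\subsection{Evaluation}

Let $\nu$ be the probability measure on $[0,1]$ with density proportional
to $t^{p/2}(1-s^2t)^{-3}$, and set $E=\int(1-t)\,d\nu$ and $\eta=1-s$.  Then
\eqref{eq:necessary} says that
\[
    2s(1-\tau)\geq s^2E-\eta^2.
\]
Integrating the derivative of $t^{p/2+1}(1-t)(1-s^2t)^{-3}$ over $[0,1]$
gives
\[
    1=\Bigl(\frac p2+2\Bigr)E+3\int\frac{s^2t}{1-s^2t}\,(1-t)\,d\nu
    \leq\Bigl(\frac p2+2+\frac3{2\eta}\Bigr)E,
\]
where we used $s^2/(1-s^2)\leq1/(2\eta)$.  Now $1-\tau=(1-c)^2/(1+c^2)$, so
letting $c\uparrow c_p$ yields
\begin{equation}\label{eq:upper}
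    \frac{2(1-c_p)^2}{1+c_p^2}
    \geq\frac{(1-\eta)^2}{p/2+2+3/(2\eta)}-\eta^2,
    \qquad0<\eta<1.
\end{equation}

With $\eta=p^{-2/3}$, the right-hand side is $(2+o(1))/p$ as $p\to\infty$.
Since $c_p\to1$, this proves that $\liminf\sqrt p\,(1-c_p)\geq\sqrt2$.

For $p\geq16$, take $\eta=1/(2\sqrt p)\leq1/8$.  The denominator on the
right of \eqref{eq:upper} is then at most $11p/8$, and therefore
\[
    2(1-c_p)^2\geq\Bigl(\frac{49}{88}-\frac14\Bigr)\frac1p>\frac1{8p}.
\]
This gives $1-c_p>1/(4\sqrt p)$.

For $1\leq p\leq16$, put $x=p^{-1}\log(1+p/2)\leq1/2$.  The function
$\log(1+p/2)-\sqrt p/3$ is positive at $p=1$, and it increases on $[1,16]$
because $p+2\leq6\sqrt p$ there.  Thus \eqref{eq:trivial} gives
\[
    1-c_p\geq1-e^{-x}\geq\frac{3x}4\geq\frac1{4\sqrt p}.
\]
The proof of Theorem~\ref{thm:rate} is complete.

\begin{remark}
Continuity in $p$ persists when $dA$ is replaced by $W(\abs z^2)\,dA$, where
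\[
    W(t)=\exp\Bigl(-\sum_{n\geq1}a_nt^n\Bigr),\qquad a_n\geq0,
\]
and the series converges for $t<1$.  This covers the standard weights
$(1-t)^\alpha$ with $\alpha\geq0$.  The pair $(c,z)$ again provides
$c_*<1$.  Dilation now gives \eqref{eq:transfer} with the additional factor
$\abs{k(z)}^2W(\abs z^2/R^2)$, for any zero-free entire function $k$.  Take
\[
    k(z)=\exp\Bigl(\sum_{n\leq L}\xi_n\sqrt{a_n(R^{-2n}-1)}\,z^n\Bigr)
\]
with independent standard complex Gaussians $\xi_n$.  The expectation of
the additional factor is
\[
    \exp\Bigl(-\sum_{n\leq L}a_n\abs z^{2n}
    -\sum_{n>L}a_n\abs{z/R}^{2n}\Bigr),
\]
which is at most $1$ and tends to $W(\abs z^2)$ as $L\to\infty$.  So
\eqref{eq:transfer} holds with the weight $W(\abs z^2)$.  Since $W\leq1$,
the weighted form of \eqref{eq:inner} follows as before.  By
\eqref{eq:outer}, the weighted integral of $u$ over $R<\abs z<1$ is at least
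$C^{-1}\delta N\int_{1-\eta}^1(1-\rho)W(\rho^2)\,d\rho$.  For fixed $\eta$,
this exceeds the right-hand side of \eqref{eq:inner} once $\abs{p-q}$ is
small.
\end{remark}

\end{document}
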